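\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}

\def\eps{\varepsilon}
\def\Exp{\mathbb{E}}
\def\Prob{\mathbb{P}\mathrm{r}}
\def\e{\mathrm{e}}
\def\cost{\mathrm{cost}}
\def\OPT{\mathrm{OPT}}
\def\one{\mathbf{1}}
\newcommand{\sep}{\textsc{Separate}}
\newcommand{\capsep}{\textsc{CappedSeparate}}

\begin{document}

\title{Strategyproof Facility Location in General Metrics with Spare Facilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study $k$-Facility Location games in an arbitrary metric space. A mechanism without payments places facilities according to the reports of $n$ agents, and every agent uses the facility closest to her true location. For $k \geq 4$, published strategyproof mechanisms do not achieve an approximation ratio independent of $n$ for the social cost, even on the line. We show that a moderate number of spare facilities yields a ratio independent of both $n$ and $k$. For every $\eps \in (0,1]$ and every metric space, we give a randomized mechanism that is exactly strategyproof in expectation, never opens more than $O(k/\eps + \log n)$ facilities, and has expected social cost at most $2+\eps$ times the optimal cost with $k$ facilities. If the number of facilities is limited only in expectation, $O(k/\eps)$ facilities suffice. The factor $2$ is best possible for mechanisms that open $o(n)$ facilities at reported locations. Fotakis and Patsilinakos use cluster separation for perturbation stable instances on the line. We use a randomized separation test on the reports, and we need no stability, verification or imposition.
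\end{abstract}

\section{Introduction}
\label{s:intro}

In a \emph{$k$-Facility Location game}, $n$ agents live in a metric space and a planner must decide where to build facilities for them. The locations of the agents are private. The planner collects reports and applies a \emph{mechanism}, which may be randomized but cannot charge money. Every agent wants a facility near her. A mechanism is \emph{strategyproof} if a false report never lowers an agent's expected distance to the nearest facility. Its quality is measured by the \emph{social cost}, the total distance of the agents to the facilities, relative to the best placement of $k$ facilities.

This has been the central problem of approximate mechanism design without money since the work of Procaccia and Tennenholtz \cite{PT09}. For $k=2$, the Proportional mechanism of Lu, Sun, Wang and Zhu \cite{LSWZ10} is $4$-approximate in every metric space. Their work left open whether a constant ratio is possible for more facilities, and progress has been confined to the line. There, deterministic anonymous mechanisms have an unbounded ratio for $k \geq 3$ \cite{FT12}, and the randomized Equal Cost mechanism has ratio $n$ for every $k$ \cite{FT13}. Constant ratios for $k=3$ were obtained only recently, by Aziz, Mackenzie and Suzuki \cite{AMS26} and by Jia \cite{Jia26}. In general metric spaces, the guarantees that we know of for $k \geq 3$ change the game, by forcing an agent whose report is selected to use the facility at that report \cite{FT10}.

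We keep the game as it is and relax the number of facilities, as is common for the $k$-median problem \cite{ADK09,LV92}. We ask whether a strategyproof mechanism with spare facilities can stay within a constant factor of the optimal cost with $k$ facilities, for every $k$ and every metric space. Spare facilities do not remove the incentive problem. An agent who is unlikely to get a facility may still gain by looking more isolated than she is, or by changing the number of facilities that are spent elsewhere.

\smallskip\noindent{\bf Stable Instances and Separated Reports.}
Fotakis and Patsilinakos \cite{FP21} studied instances on the line that are \emph{perturbation stable} \cite{ABS12,BL10}. The optimal clusters of such an instance are far apart compared to their diameters. Their \textsc{Random} mechanism checks this separation in the reported instance, and then opens a facility at a uniformly random agent of each cluster. If the check fails, it opens nothing. They prove a ratio of $2$ on $5$-stable instances, and strategyproofness against deviations that pass the check. They also isolate the \emph{singleton deviation}, in which an agent reports a remote location in order to change how the facilities near her true location are allocated.

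Our mechanisms also use a separation check, but we apply the check to individual reports. Each agent draws a random clock. She \emph{survives} if she is far from every agent with an earlier clock, where the required distance is a \emph{price} times the difference of the two clocks. Facilities are opened at the survivors. For tight, well-separated clusters and a suitable price, the survivors are typically the earliest agents of the clusters, as in \textsc{Random}. Unlike a check on the whole instance, this test has a meaningful outcome on every input.

\smallskip\noindent{\bf Contributions and Techniques.}
We answer the question above affirmatively. For every $\eps \in (0,1]$, we obtain in every metric space a strategyproof mechanism with ratio $2+\eps$ that always opens $O(k/\eps + \log n)$ facilities (Theorem~\ref{thm:hard}). In particular, $O(k)$ facilities give a constant ratio whenever $n \leq 2^{O(k)}$. As far as we know, no published mechanism achieves a constant ratio for general $k$ with $o(n)$ facilities in arbitrary metric spaces.

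In Section~\ref{s:separation}, we define the test and establish its properties. The relation that eliminates agents is transitive. Hence an agent who does not survive has no effect on the others, and an agent who survives can only eliminate others. At a fixed price, this leaves a single inequality to check (Lemma~\ref{l:direct}). But the price must depend on the reports, and so it is open to manipulation. We set it to the largest scale at which a prescribed number of agents are pairwise separated. An agent can only raise this price, and she does so only if she receives a facility.

In Section~\ref{s:soft}, we show that the resulting mechanism \sep\ is strategyproof and $(2+\eps)$-approximate. It opens $O(k/\eps)$ facilities in expectation, with an exponential tail (Theorem~\ref{thm:soft}).

In Section~\ref{s:hard}, we impose a hard limit on the number of facilities. Discarding the excess reintroduces a form of singleton deviation: a remote report can eliminate two survivors, and thereby free a facility for the deviator's neighborhood. The excess is rare, but that is not enough, because an agent's entire expected cost may come from even rarer events. We therefore raise the price, with small probability, to a heavy-tailed random level. This ensures that the limit is unlikely to bind \emph{relative to} every event in which an agent is far from the facilities. One facility at a random agent then makes lying costly enough to outweigh what remains.

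In Section~\ref{s:lower}, we observe that the factor $2$ cannot be improved with facilities at reported locations. In finite metric spaces, both mechanisms have polynomial-time variants with the same guarantees (Appendix~\ref{app:lp}).

Our results are bicriteria. We do not obtain a constant ratio with exactly $k$ facilities, and we do not claim that the term $\log n$ is necessary. We have not optimized the constants.

\subsection{Other Related Work}

The survivors at a fixed price are the cluster centers of the exponential start time clustering of Miller, Peng and Xu \cite{MPX13}, which was designed for parallel graph decomposition. Opening a facility with probability that grows linearly with distance goes back to Meyerson \cite{Mey01}, and we use a version of his process in the proof of Lemma~\ref{l:few}. The inequality in Lemma~\ref{l:direct} is of the kind used for the Proportional mechanism \cite{FT10,LSWZ10}. The winner-imposing version of that mechanism has ratio $4k$ in general metrics \cite{FT10}, and ratio $O(\log k)$ by the analysis of \cite{AV07}, as noted in \cite{FP21}. Without incentive constraints, adaptive sampling of $O(k)$ centers gives a constant ratio \cite{ADK09}.

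Setting the scale by a quantity that is monotone in the set of reports also underlies Equal Cost \cite{FT13}. Nissim, Smorodinsky and Tennenholtz \cite{NST12} obtain exact truthfulness by combining an almost truthful mechanism with one that strictly punishes lies. We use the same principle, but their punishment restricts the agents' choices and their guarantee is additive.

For two facilities, Ma and Peng \cite{MP26} recently improved on the ratio of $4$ in a class of spaces that includes the line. Other forms of augmentation have been studied for truthful facility problems, namely larger capacities \cite{CFFHT16} and a larger space of facility locations \cite{GKSS26}.

\section{Notation, Definitions and Preliminaries}
\label{s:prelim}

We write $a_+ = \max\{a,0\}$, and $\|Y\|_s = \Exp(Y^s)^{1/s}$ for a random variable $Y \geq 0$. The indicator of an event $E$ is $\one[E]$.

\smallskip\noindent\textbf{Instances.}
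Let $(M,d)$ be a metric space and let $n \geq 2$. An \emph{instance} is a profile $\vec{x} = (x_1,\ldots,x_n) \in M^n$. Removing agent $i$ gives the instance $\vec{x}_{-i}$, and $(\vec{x}_{-i},y)$ is the instance in which she reports $y$. For $v \in M$ and a nonempty finite $X \subseteq M$, let $d(v,X) = \min_{u \in X} d(v,u)$. In such expressions, a set of agents stands for the set of their reported locations.

\smallskip\noindent\textbf{Mechanisms.}
A mechanism maps each instance $\vec{x}$ to a random nonempty finite set $F(\vec{x}) \subseteq M$ of facilities. It \emph{opens at most $K$ facilities} if $|F(\vec{x})| \leq K$ with probability $1$, for every $\vec{x}$.

\smallskip\noindent\textbf{Social Cost and Approximation Ratio.}
Let $\cost(\vec{x},X) = \sum_i d(x_i,X)$, and let $\OPT_k(\vec{x})$ be the infimum of $\cost(\vec{x},X)$ over all $X \subseteq M$ with $|X| \leq k$. A mechanism is \emph{$\rho$-approximate against $k$ facilities} if $\Exp(\cost(\vec{x},F(\vec{x}))) \leq \rho\,\OPT_k(\vec{x})$ for every $\vec{x}$. A set $X$ partitions the agents into \emph{clusters}, by assigning each agent to a nearest point of $X$.

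\smallskip\noindent\textbf{Strategyproofness.}
A mechanism is \emph{strategyproof} (in expectation) if for every agent $i$, every $\vec{x}_{-i}$ and all $z,y \in M$,
\[ \Exp\big(d(z,F(\vec{x}_{-i},z))\big) \leq \Exp\big(d(z,F(\vec{x}_{-i},y))\big). \]
Whenever we analyze a deviation, $i$ is the deviating agent, $z$ is her true location, $y$ is her report, and $\delta = d(z,y)$. A superscript $0$ refers to the instance $\vec{x}_{-i}$, and a superscript $y$ to the instance $(\vec{x}_{-i},y)$.

\smallskip\noindent\textbf{Clocks.}
Every agent $j$ has a \emph{clock} $t_j$, drawn by the mechanism. The clocks are independent exponential random variables of mean $1$, and we use the same clocks in all instances that we compare. Almost surely, the clocks are distinct, and the positive ratios $d(x_a,x_b)/|t_a-t_b|$ of different pairs $\{a,b\}$ are distinct. We assume this throughout.

\section{Random Separation: Definition and Properties}
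\label{s:separation}

We first describe the test at a given price, and then the choice of the price.

\begin{definition}[Domination and Survivors]
At \emph{price} $\lambda \geq 0$, agent $a$ \emph{dominates} agent $j$ if $t_a < t_j$ and $d(x_a,x_j) \leq \lambda(t_j-t_a)$. The \emph{survivors} $S_\lambda(\vec{x})$ are the agents that no agent dominates. The \emph{critical price} of agent $j$ is
\[ \lambda_j = \min_{a:\,t_a<t_j} \frac{d(x_a,x_j)}{t_j-t_a}, \]
with $\lambda_j = \infty$ for the earliest agent.
\end{definition}

Agent $j$ survives exactly if $\lambda < \lambda_j$. So $S_\lambda$ shrinks as $\lambda$ grows, and it is never empty. At price $0$, there is one survivor at each reported location.

\begin{proposition}\label{pr:basic}
For every $\lambda \geq 0$, the following hold.
\begin{enumerate}
\item[(i)] For every $v \in M$ and every agent $j$, we have $d(v,S_\lambda) \leq d(v,x_j) + \lambda t_j$.
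\item[(ii)] We have $S_\lambda^y \subseteq S_\lambda^0 \cup \{i\}$. If $i \notin S^y_\lambda$, then $S_\lambda^y = S_\lambda^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Domination is transitive, by the triangle inequality. Hence $j$ either survives or is dominated by a survivor, which lies within distance $\lambda t_j$ of her. This gives (i). Adding an agent preserves all dominations, which gives the inclusion in (ii). If $a$ dominates $i$, then $a$ dominates everybody whom $i$ dominates, which gives the equality.
\qed\end{proof}

A false report may raise an agent's chance to survive. The next lemma shows that the displacement of her facility offsets this gain.

\begin{lemma}[No Direct Improvement]\label{l:direct}
Fix $\vec{x}_{-i}$, the clocks of these agents, and a price $p \geq 0$. Let $P(v)$ be the probability, over $t_i$, that agent $i$ survives at price $p$ when she reports $v$. Then $P(y)\,(b-\delta)_+ \leq P(z)\,b$ for every $b$ with $0 \leq b \leq d(z,S^0_p)$.
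\end{lemma}

\begin{proof}
We may assume that $b > \delta$. If $p = 0$, then $b>0$ implies that no other agent is located at $z$. So $P(z) = 1$, and the claim holds.

If $p>0$, let $h(v) = \min_{j \neq i}\{t_j + d(v,x_j)/p\}$. Agent $i$ survives with report $v$ if $t_i < h(v)$, and is dominated if $t_i > h(v)$. Thus $P(v) = 1-\e^{-h(v)}$. Proposition~\ref{pr:basic}(i) gives $b \leq p\,h(z)$, and so
\[ h(y) \leq h(z) + \delta/p \leq (1+\delta/b)\,h(z). \]
The function $1-\e^{-h}$ is increasing, concave and zero at $0$. Therefore $P(y) \leq (1+\delta/b)P(z)$, and the lemma follows from $(1+\delta/b)(b-\delta) \leq b$.
\qed\end{proof}

The price is governed by an integer parameter $q \geq 30$, which is fixed from now on.

\begin{definition}[Separation Price]\label{def:sigma}
The \emph{separation price} of $\vec{x}$ with clocks $\vec{t}$ is
\[ \sigma(\vec{x},\vec{t}) = \max_{Q:\,|Q| = q+1}\ \min_{a \neq b \in Q}\ \frac{d(x_a,x_b)}{t_a+t_b}\,, \]
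where $Q$ ranges over sets of agents. It is $0$ if there are at most $q$ agents. The \emph{separation radius} $R(\vec{x})$ is the value of the same expression when all clocks are set to $1$.
\end{definition}

We use $\sigma$ and $R$ only through the following properties.

\begin{lemma}\label{l:sigma}
The following hold. In (b) and (c), the clocks may be any positive numbers.
\begin{enumerate}
\item[(a)] We have $\sigma^y \geq \sigma^0$. Almost surely, if $\sigma^y > \sigma^0$, then agent $i$ survives at price $\sigma^y$.
\item[(b)] If $q+1$ agents pairwise satisfy $d(x_a,x_b) > \lambda(t_a+t_b)$, then $\sigma > \lambda$.
\item[(c)] If some $X$ with $|X| \leq q$ satisfies $d(x_j,X) \leq \lambda t_j$ for all $j$, then $\sigma \leq \lambda$.
\item[(d)] We have $R^0 \leq R^y$ and $R^z \leq R^y + \delta$. If $y = x_j$ for some $j \neq i$, then $R^y = R^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
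Adding an agent only adds choices for $Q$, so $\sigma^y \geq \sigma^0$ and $R^y \geq R^0$. Suppose that $\sigma = \sigma^y > \sigma^0$, and let $Q$ attain $\sigma$. Then $i \in Q$. Assume that $a$ dominates $i$ at price $\sigma$. We have $a \notin Q$, because $d(x_a,y) < \sigma(t_i+t_a)$. For every $b \in Q \setminus \{i\}$,
\[ d(x_a,x_b) \geq d(y,x_b) - d(y,x_a) \geq \sigma(t_i+t_b) - \sigma(t_i-t_a) = \sigma(t_a+t_b). \]
So replacing $i$ by $a$ in $Q$ shows that $\sigma^0 \geq \sigma$, a contradiction. This proves (a).

Property (b) is immediate. For (c), among any $q+1$ agents, two have the same nearest point in $X$, and their distance is at most $\lambda(t_a+t_b)$. For (d), moving an agent by $\delta$ changes the value of each $Q$ by at most $\delta$. If $y = x_j$, a set containing both $i$ and $j$ has value $0$, and in any other set $i$ can be replaced by $j$.
\qed\end{proof}

A cheap solution bounds both the number of survivors and the separation price. The proof is in Appendix~\ref{app:tails}.

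\begin{lemma}\label{l:tails}
Let $X \subseteq M$ have at most $r$ points, let $W = \cost(\vec{x},X)$, and let $\lambda>0$.
\begin{enumerate}
\item[(i)] For every integer $m \geq 1$, we have $\Prob(|S_\lambda| \geq r+m) \leq (2W/\lambda)^m/m!$.
\item[(ii)] If $r \leq q$, then $\Prob(\sigma > \lambda) \leq (W/\lambda)^m/m!$, where $m = q+1-r$.
\end{enumerate}
\end{lemma}

To turn these bounds into moments, we use $m! \geq (m/\e)^m$ and integrate the tail. If $\Prob(Y>\lambda) \leq (B/\lambda)^m/m!$ for all $\lambda>0$, then
\begin{equation}\label{eq:moment}
\|Y\|_s \leq \frac{\e B}{m}\Big(\frac{m}{m-s}\Big)^{1/s} \qquad \text{for } 1 \leq s < m.
\end{equation}

The separation price is also high enough to leave few survivors. The proof is in Appendix~\ref{app:few}.

\begin{lemma}\label{l:few}
For every instance and every integer $r \geq q$, we have $\Prob(|S_\sigma| > 50r) \leq \e^{-r}$.
\end{lemma}

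Finally, we bound the social cost by comparing the survivors with a random representative of each cluster. The price may depend on the clocks in any way.

\begin{lemma}\label{l:cost}
Let $X \subseteq M$ have at most $k$ points, and let $W = \cost(\vec{x},X)$. There is a function $Z \geq 0$ of the clocks, with $\Exp(Z) \leq k$ and $\|Z\|_2 \leq \sqrt{2}\,k$, such that every random price $\lambda$ satisfies
\[ \Exp(\cost(\vec{x},S_\lambda)) \leq 2W + \Exp(\lambda Z). \]
\end{lemma}

\begin{proof}
Let $a(C)$ be the earliest agent of each nonempty cluster $C$ of $X$, and let $Z = \sum_C |C|\,t_{a(C)}$. This is a sum of at most $k$ independent exponentials of mean $1$, so $\Exp(Z) \leq k$ and $\Exp(Z^2) \leq k(k+1) \leq 2k^2$. By Proposition~\ref{pr:basic}(i),
\[ \cost(\vec{x},S_\lambda) \leq \lambda Z + \sum_C \sum_{j \in C} \big( d(x_j,X) + d(x_{a(C)},X) \big). \]
As $a(C)$ is uniform in $C$, the double sum has expectation $2W$.
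\qed\end{proof}

\section{Opening the Survivors is Strategyproof and $(2+\eps)$-Approximate}
\label{s:soft}

Our first mechanism opens a facility at every agent who survives at the separation price. It depends on $q$ but not on $k$, so its guarantee holds for all $k \leq q/2$ at once.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An instance $\vec{x}$.}
Draw the clocks $\vec{t}$ and compute $\sigma = \sigma(\vec{x},\vec{t})$.\;
\KwOut{The reported locations of the agents in $S_\sigma(\vec{x})$.}
\caption{\sep}
\end{algorithm}

\begin{theorem}\label{thm:soft}
Let $q \geq \max\{2k,30\}$. In every metric space, \sep\ is strategyproof and $(2+9k/q)$-approximate against $k$ facilities. For every integer $r \geq q$, it opens more than $50r$ facilities with probability at most $\e^{-r}$. In particular, it opens at most $50q+1$ facilities in expectation.
\end{theorem}

\begin{proof}
The bounds on the number of facilities follow from Lemma~\ref{l:few}.

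For the approximation ratio, take $X$ and $W$ as in Lemma~\ref{l:cost}. We apply Lemma~\ref{l:tails}(ii) and \eqref{eq:moment} with $m = q+1-k \geq q/2+1 \geq 16$, and obtain
\begin{equation}\label{eq:sigmanorm}
\|\sigma\|_2 \leq 5.9\,W/q.
\end{equation}
By Cauchy--Schwarz, $\Exp(\sigma Z) \leq 5.9\sqrt{2}\,kW/q \leq 9kW/q$. Taking the infimum over $X$ gives the ratio.

For strategyproofness, fix the clocks of the other agents, and let $p = \sigma^0$ and $c = d(z,S^0_p)$. There are two cases for a report $y$.
\begin{description}
\item[Case 1:] \emph{Agent $i$ is dominated at price $p$.} Then she is dominated at every higher price, so $\sigma^y = p$ by Lemma~\ref{l:sigma}(a). By Proposition~\ref{pr:basic}(ii), the outcome is $S^0_p$ and her cost is $c$.
\item[Case 2:] \emph{Agent $i$ survives at price $p$.} By Lemma~\ref{l:sigma}(a), she also survives at price $\sigma^y \geq p$. The outcome contains $i$ and is contained in $S^0_p \cup \{i\}$. Her cost is at least $\min\{\delta,c\}$, and it is $0$ if she is truthful.
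\end{description}
Her expected cost is thus $c - P(z)\,c$ if she is truthful, and at least $c - P(y)(c-\delta)_+$ if she reports $y$. Lemma~\ref{l:direct}, with $b=c$, completes the proof.
\qed\end{proof}

\section{A Mechanism with a Hard Limit on the Number of Facilities}
\label{s:hard}

We now allow at most $K = 50q$ survivors. The \emph{capping price} $\omega$ is the least $\lambda \geq 0$ with $|S_\lambda| \leq K$. Equivalently, it is the $(K+1)$-th largest critical price, or $0$ if there are at most $K$ agents. For a \emph{reserve price} $\pi \geq 0$, let
\[ A_\pi(\vec{x}) = S_{\max\{\sigma,\,\omega,\,\pi\}}(\vec{x}). \]

Unlike $\sigma$, the capping price can fall when an agent is added. For example, on the line at price $1$, two agents at $-1$ and $1$ with clocks $1.1$ and $1.2$ both survive, while a newcomer at $0$ with clock $0.05$ dominates both. The mechanism below counters such deviations with a random reserve price and one additional facility. It uses $w = 1/(16n^2)$ and a random variable $V$ with
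\[ \Prob(V=0) = 1-w \qquad\text{and}\qquad \Prob(V \geq v) = w/v^2 \quad \text{for } v \geq 1. \]
Note that $\Exp(V) = 2w$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An instance $\vec{x}$.}
Draw the clocks $\vec{t}$, the variable $V$ and a uniformly random agent $J$, all independently.\;
Set the reserve price to $\pi = R(\vec{x})\,V$.\;
\KwOut{The reported locations of the agents in $A_\pi(\vec{x}) \cup \{J\}$.}
\caption{\capsep}
\end{algorithm}

\begin{theorem}\label{thm:hard}
Let $q \geq \max\{2k,\,30,\,16\ln(3n)\}$. In every metric space, \capsep\ is strategyproof, opens at most $50q+1$ facilities, and is $(2+9k/q)$-approximate against $k$ facilities. Hence, for every $\eps \in (0,1]$, the ratio $2+\eps$ is achieved with $O(k/\eps+\log n)$ facilities.
\end{theorem}

The theorem also covers connection costs $\varphi(d)$, for a known strictly increasing concave $\varphi$ with $\varphi(0)=0$, because $\varphi \circ d$ is again a metric. We first analyze a fixed reserve price, and then the effect of its random choice.

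\subsection{Deviations under a Fixed Reserve Price}

Fix $\pi$, and let $f^0 = \max\{\sigma^0,\pi\}$ and $f^y = \max\{\sigma^y,\pi\}$. Let $\ell$ be the $K$-th largest critical price in $\vec{x}_{-i}$, or $0$ if $n-1<K$. The price $p = \max\{f^0,\ell\}$ is finite, and depends neither on $y$ nor on $t_i$. It takes the role that $\sigma^0$ had in Theorem~\ref{thm:soft}.

\begin{lemma}\label{l:dichotomy}
For every report $y$, the following hold almost surely.
\begin{enumerate}
\item[(i)] We have $S^0_p \subseteq A^0_\pi$.
\item[(ii)] If agent $i$ survives at price $p$, then $i \in A^y_\pi$. Otherwise, $A^y_\pi = A^0_\pi$.
\item[(iii)] If $\omega^0 \leq f^0$, then $A^y_\pi \subseteq A^0_\pi \cup \{i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) holds because $\omega^0 \leq \ell$. Let $\lambda_i$ be the critical price of $i$ when she reports $y$. By Lemma~\ref{l:sigma}(a),
\begin{equation}\label{eq:floor}
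\text{either } f^y = f^0, \quad\text{or}\quad f^0 < f^y < \lambda_i.
\end{equation}
Under the hypothesis of (iii), we have $A^0_\pi = S^0_{f^0}$. So $A^y_\pi \subseteq S^y_{f^0} \subseteq A^0_\pi \cup \{i\}$, as claimed. For (ii), note that $|S^0_p| \leq K-1$. We distinguish three cases.
\begin{description}
\item[Case 1:] $\lambda_i > p$. Then $|S^y_p| \leq K$, so $\omega^y \leq p < \lambda_i$. By \eqref{eq:floor}, also $f^y < \lambda_i$. Hence $i \in A^y_\pi$.
\item[Case 2:] $\lambda_i \leq p$ and $p = f^0$. By \eqref{eq:floor}, $f^y = p$. Moreover $S^y_p = S^0_p$, so $\omega^y \leq p$ and $\omega^0 \leq p$. Both outcomes are $S^0_p$.
\item[Case 3:] $\lambda_i \leq p$ and $p = \ell > f^0$. Since $\ell>0$ and positive ratios of different pairs are distinct, we have $\lambda_i < \ell$ and $\omega^0 < \ell$. By \eqref{eq:floor}, $f^y < \ell$. Choose $\lambda$ with $\max\{\lambda_i,\omega^0,f^y\} < \lambda < \ell$. Then $S^y_\lambda = S^0_\lambda$, and this set has exactly $K$ members. In particular, $\omega^y \leq \lambda$. Both $A^y_\pi$ and $A^0_\pi$ contain this set and have at most $K$ members, so both are equal to it. \qed
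\end{description}
\end{proof}

Let $G_y(\pi) = \Exp(d(z,A^y_\pi \cup \{J\}))$ be the expected cost of agent $i$ when she reports $y$ and the reserve price is $\pi$. The harm done by the limit is measured by
\[ H = \Exp\big( \min\{\delta,\,d(z,S^0_{\omega^0})\} \cdot \one[\omega^0 > \sigma^0] \big), \]
which does not depend on $\pi$.

\begin{lemma}\label{l:fixed}
For every $\pi \geq 0$, we have $G_y(\pi) - G_z(\pi) \geq \frac{1}{n}\,\Exp(\min\{\delta,\,d(z,A^0_\pi)\}) - H$.
\end{lemma}

\begin{proof}
Fix the clocks of the other agents. Let $c = d(z,A^0_\pi)$ and $\xi = \min\{\delta,c\}\cdot\one[\omega^0>f^0]$. If $\omega^0>f^0$, then $A^0_\pi = S^0_{\omega^0}$ and $\omega^0 > \sigma^0$. So $\xi$ has expectation at most $H$.

By Lemma~\ref{l:dichotomy}, if $i$ is dominated at price $p$, then $d(z,A^y_\pi) = c$. If she survives at price $p$, then $d(z,A^y_\pi) \geq \min\{\delta,c\} - \xi$, and this distance is $0$ if she is truthful. We now condition on $J$.
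\begin{description}
\item[Case 1:] $J \neq i$. Let $b = \min\{c,d(z,x_J)\}$. Her expected cost is $b - P(z)\,b$ if she is truthful, and at least $b - P(y)(b-\delta)_+ - \xi$ if she reports $y$. By Lemma~\ref{l:dichotomy}(i), $b \leq d(z,S^0_p)$. So by Lemma~\ref{l:direct}, the lie increases her expected cost by at least $-\xi$.
\item[Case 2:] $J = i$. Her cost is $0$ if she is truthful, and at least $\min\{\delta,c\} - \xi$ if she reports $y$.
\end{description}
Case 2 has probability $1/n$. Averaging over $J$ and the clocks gives the claim.
\qed\end{proof}

\subsection{The Proof of Theorem~\ref{thm:hard}}

Let $g = \min_{j \neq i} d(z,x_j)$ and $u = \min\{\delta,g\}$. Define
\[ L = \Exp\big( \min\{\delta,\,d(z,A^0_{R^z V})\} \big), \]
where the expectation is over the clocks and $V$. All facilities of $A^0_\pi$ are at other agents, so $L \geq u$. The next lemma is the reason for the heavy tail of $V$.

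\begin{lemma}\label{l:harm}
If $q \geq 16\ln(3n)$, then $H \leq L/(2n)$.
\end{lemma}

\begin{proof}
All survivors and prices in this proof refer to $\vec{x}_{-i}$, and we write $\omega$, $\sigma$, $R$ for $\omega^0$, $\sigma^0$, $R^0$. Let $\eta = \Prob(\omega>\sigma)$. Since $\omega > \sigma$ means that $|S_\sigma|>K$, Lemma~\ref{l:few} gives $\eta \leq \e^{-q} \leq (3n)^{-16}$. For $s>0$, let
\[ \beta(s) = \Prob(\omega>\sigma \text{ and } d(z,S_\omega)>s) \qquad\text{and}\qquad \gamma(s) = \Prob(d(z,S_{RV})>s). \]
Then $H = \int_0^\delta \beta(s)\,ds$. Since $R \leq R^z$, we have $A^0_{R^zV} \subseteq S_{RV}$, and so $L \geq \int_0^\delta \gamma(s)\,ds$.

The values $s \leq 2g$ contribute at most $2\eta u \leq L/(4n)$ to $H$. It therefore suffices to show that $\beta(s) \leq \gamma(s)/(4n)$ for every $s>2g$. If all other agents are within distance $s$ of $z$, then $\beta(s) = 0$. Otherwise, let $a$ be an agent nearest to $z$ among those farther than $s$, and put
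\[ D = d(z,x_a) \qquad\text{and}\qquad \mu = \min\{1,\,(2nR/D)^2\}. \]

We first bound $\beta(s)$ from above. Take a maximal set of agents with pairwise distances greater than $2R$. By Lemma~\ref{l:sigma}(b), it has at most $q$ members. Its social cost $W$ is at most $2nR$. By Lemma~\ref{l:tails}(i) and \eqref{eq:moment}, with $m = K+1-q > 49q$, we have $\|\omega\|_8 \leq W/8$. Let $j$ be an agent at distance $g$ from $z$, so that $g < D/2$. If $d(z,S_\omega)>s$, then $d(z,S_\omega) \geq D$, and Proposition~\ref{pr:basic}(i) gives $\omega t_j \geq D/2$. We have $\|t_j\|_8 = (8!)^{1/8} < 4$. By the inequalities of Markov and H\"older,
\[ \beta(s) \leq \frac{4}{D^2}\,\Exp\big(\omega^2 t_j^2\,\one[\omega>\sigma]\big) \leq \frac{4}{D^2}\,\|\omega\|_8^2\,\|t_j\|_8^2\,\sqrt{\eta} \leq \frac{W^2}{D^2}\sqrt{\eta}. \]
As also $\beta(s) \leq \eta$, we conclude that $\beta(s) \leq \mu\sqrt{\eta}$.

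We next bound $\gamma(s)$ from below. With probability $\e^{-(n-2)/n}/(n-1) \geq 1/(\e n)$, every agent of $\vec{x}_{-i}$ other than $a$ has a clock of at least $t_a + 1/n$. Suppose that this happens, and that $RV \geq 2nD$. Every agent within distance $s$ of $z$ is within distance $2D$ of $a$, and is thus dominated by $a$ at price $RV$. Since $V$ is independent of the clocks,
\[ \gamma(s) \geq \frac{w}{\e n}\,\min\Big\{1,\Big(\frac{R}{2nD}\Big)^2\Big\} \geq \frac{\mu}{256\,\e\,n^7}. \]
Together, the two bounds give $\beta(s) \leq 256\,\e\,n^7(3n)^{-8}\,\gamma(s) \leq \gamma(s)/(4n)$.
\qed\end{proof}

It remains to account for the agent's influence on the reserve price. She can lower $R$, but only by her distance to the nearest other agent.

\begin{lemma}\label{l:reserve}
We have $\Exp(G_y(R^yV)) \geq \Exp(G_y(R^zV)) - u/(4n)$.
\end{lemma}

\begin{proof}
The function $\Gamma(\pi) = G_y(\pi) - G_y(0)$ is nonnegative and nondecreasing. So we may assume that $R^y < R^z$. By Lemma~\ref{l:sigma}(d), we have $R^z \leq R^y+\delta$ and $R^z \leq R^0 + g \leq R^y + g$. Hence $R^z - R^y \leq u$.

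If $A^y_\pi \neq A^y_0$, then $A^y_\pi = S^y_\pi$. In that case, by Proposition~\ref{pr:basic}(i), every member of $A^y_0$ is within distance $\pi\max_j t_j$ of $A^y_\pi$. Therefore $\Gamma(\pi) \leq n\pi$, and $\Exp(\Gamma(R^zV)) \leq 2nwR^z$.

On $[R^z,\infty)$, the density of $R^yV$ is $(R^y/R^z)^2$ times the density of $R^zV$. It follows that $\Exp(\Gamma(R^yV)) \geq (R^y/R^z)^2\,\Exp(\Gamma(R^zV))$. Since $1-(R^y/R^z)^2 \leq 2u/R^z$, the two expectations differ by at most $4nwu = u/(4n)$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
The mechanism opens at most $K+1$ facilities by construction.

For strategyproofness, the expected cost of agent $i$ is $\Exp(G_z(R^zV))$ if she is truthful, and $\Exp(G_y(R^yV))$ if she reports $y$. We apply Lemma~\ref{l:reserve}, then Lemma~\ref{l:fixed} with $\pi = R^zV$, and then Lemma~\ref{l:harm}. Using $u \leq L$, we get
\[ \Exp(G_y(R^yV)) - \Exp(G_z(R^zV)) \geq \frac{L}{n} - H - \frac{u}{4n} \geq \frac{L}{4n} \geq 0. \]

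For the approximation ratio, if $n \leq q$, then $\sigma = \omega = R = 0$ and the social cost is $0$. Otherwise, take $X$ and $W$ as in Lemma~\ref{l:cost}. Lemma~\ref{l:tails}(i) and \eqref{eq:moment}, with $m = K+1-k > 49q$, give $\|\omega\|_2 \leq 0.12\,W/q$. Lemma~\ref{l:sigma}(c) gives $R \leq W$. The price used is at most $\sigma+\omega+RV$, and $V$ is independent of $Z$. By Lemma~\ref{l:cost} and \eqref{eq:sigmanorm}, the expected social cost is at most
\[ 2W + \sqrt{2}\,k\,(5.9+0.12)\,\frac{W}{q} + \frac{kW}{8n^2} \leq \Big(2+\frac{9k}{q}\Big)W. \]
Taking the infimum over $X$ gives the ratio.
\qed\end{proof}

\section{Facilities at Reported Locations and Inapproximability below $2$}
\label{s:lower}

Both mechanisms open facilities only at reported locations. For such mechanisms, the standard star instance shows that spare facilities cannot bring the ratio below $2$, regardless of incentives.

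\begin{proposition}
For every $n$, there is a metric space in which the following holds for all $k \geq 1$. A mechanism that opens at most $N$ facilities in expectation, all at reported locations, has ratio at least $2(1-N/n)$ against $k$ facilities.
\end{proposition}

\begin{proof}
Take a star with $n$ edges of length $1$ and one agent at each leaf. The center has social cost $n$. Every agent without a facility at her own leaf has cost $2$, so the expected social cost of the mechanism is at least $2(n-N)$.
\qed\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK09}
Aggarwal, A., Deshpande, A., Kannan, R.: Adaptive sampling for $k$-means clustering. In: Proc. of APPROX-RANDOM 2009, pp. 15--28 (2009)

\bibitem{AV07}
Arthur, D., Vassilvitskii, S.: k-means++: the advantages of careful seeding. In: Proc. of SODA 2007, pp. 1027--1035 (2007)

\bibitem{ABS12}
Awasthi, P., Blum, A., Sheffet, O.: Center-based clustering under perturbation stability. Information Processing Letters \textbf{112}(1-2), 49--54 (2012)

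\bibitem{AMS26}
Aziz, H., Mackenzie, S., Suzuki, M.: Anchoring for truthfulness: The random-anchor volume mechanism for multi-facility location. arXiv:2608.16550 (2026)

\bibitem{BL10}
Bilu, Y., Linial, N.: Are stable instances easy? In: Proc. of ICS 2010, pp. 332--341 (2010)

\bibitem{CFFHT16}
Caragiannis, I., Filos-Ratsikas, A., Frederiksen, S.K.S., Hansen, K.A., Tan, Z.: Truthful facility assignment with resource augmentation: An exact analysis of serial dictatorship. In: Proc. of WINE 2016 (2016)

\bibitem{FP21}
Fotakis, D., Patsilinakos, P.: Strategyproof facility location in perturbation stable instances. arXiv:2107.11977 (2021)

\bibitem{FT10}
Fotakis, D., Tzamos, C.: Winner-imposing strategyproof mechanisms for multiple facility location games. Theoretical Computer Science \textbf{472}, 90--103 (2013)

\bibitem{FT12}
Fotakis, D., Tzamos, C.: On the power of deterministic mechanisms for facility location games. ACM Transactions on Economics and Computation \textbf{2}(4), 15:1--15:37 (2014)

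\bibitem{FT13}
Fotakis, D., Tzamos, C.: Strategyproof facility location for concave cost functions. Algorithmica \textbf{76}(1), 143--167 (2016)

\bibitem{GKSS26}
Gomes, R., Klumper, S., Sch\"afer, G., Schl\"oter, J.: Improved lower bounds and output augmentation for facility location mechanisms. arXiv:2607.20196 (2026)

\bibitem{Jia26}
Jia, J.: Product gap mechanisms for multi-facility location. arXiv:2608.19633 (2026)

\bibitem{LV92}
Lin, J.H., Vitter, J.S.: Approximation algorithms for geometric median problems. Information Processing Letters \textbf{44}(5), 245--249 (1992)

\bibitem{LSWZ10}
Lu, P., Sun, X., Wang, Y., Zhu, Z.A.: Asymptotically optimal strategy-proof mechanisms for two-facility games. In: Proc. of EC 2010, pp. 315--324 (2010)

\bibitem{MP26}
Ma, M., Peng, B.: Breaking the 4-approximation barrier in strategyproof two-facility location. arXiv:2608.09061 (2026)

\bibitem{Mey01}
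Meyerson, A.: Online facility location. In: Proc. of FOCS 2001, pp. 426--431 (2001)

\bibitem{MPX13}
Miller, G.L., Peng, R., Xu, S.C.: Parallel graph decompositions using random shifts. In: Proc. of SPAA 2013, pp. 196--203 (2013)

\bibitem{NST12}
Nissim, K., Smorodinsky, R., Tennenholtz, M.: Approximately optimal mechanism design via differential privacy. In: Proc. of ITCS 2012, pp. 203--213 (2012)

\bibitem{PT09}
Procaccia, A., Tennenholtz, M.: Approximate mechanism design without money. In: Proc. of EC 2009, pp. 177--186 (2009)

\end{thebibliography}

\appendix

\section{The Proof of Lemma~\ref{l:tails}}
\label{app:tails}

\begin{proof}
Let $d_j = d(x_j,X)$. We use the following union bound. If independent events have probabilities summing to at most $B$, then at least $m$ of them occur with probability at most $B^m/m!$.

For (i), let $v_j = \lambda t_j + d_j$. In each nonempty cluster of $X$, call the agent $a$ that minimizes $v_a$ the \emph{leader}. Let $j \neq a$ belong to the same cluster. If $v_j \geq v_a + 2d_j$, then
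\[ \lambda(t_j-t_a) \geq d_a + d_j \geq d(x_a,x_j), \]
so $a$ dominates $j$. Hence $j$ survives only if $t_j < (v_a+d_j)/\lambda$.

Condition on the identities and the clocks of the leaders. The remaining clocks are independent, and each $t_j$ is an exponential conditioned on $t_j > (v_a-d_j)/\lambda$. Its conditional density is at most $1$, so the event $t_j < (v_a+d_j)/\lambda$ has probability at most $2d_j/\lambda$. There are at most $r$ leaders. Thus $|S_\lambda| \geq r+m$ requires at least $m$ of these events, and their probabilities sum to at most $2W/\lambda$.

For (ii), the events $\lambda t_j < d_j$ are independent, and their probabilities sum to at most $W/\lambda$. Suppose that at most $q-r$ of them occur. Adding the locations of the corresponding agents to $X$ gives a set that satisfies the hypothesis of Lemma~\ref{l:sigma}(c), and so $\sigma \leq \lambda$.
\qed\end{proof}

\section{The Proof of Lemma~\ref{l:few}}
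\label{app:few}

\begin{proof}
Let $W$ be the least social cost of a set of at most $q$ reported locations. If $W=0$, then $|S_\sigma| \leq |S_0| \leq q$. Otherwise, let $\lambda = W/(8r)$. Since the set of survivors shrinks as the price grows,
\begin{equation}\label{eq:split}
\Prob(|S_\sigma|>50r) \leq \Prob(|S_\lambda|>50r) + \Prob(\sigma \leq \lambda).
\end{equation}
By Lemma~\ref{l:tails}(i), with $m = 50r+1-q > 49r$, the first term is at most
\[ (16\e r/m)^m \leq (16\e/49)^{49r} \leq \e^{-5r}. \]

For the second term, let each agent $j$ arrive at time $t_j$. We build a set $Q$, initially empty, by adding $j$ on arrival if $d(x_j,Q) > 2\lambda t_j$, where $d(x_j,\emptyset) = \infty$. Any two members of $Q$ satisfy $d(x_a,x_b) > \lambda(t_a+t_b)$. By Lemma~\ref{l:sigma}(b), $\sigma \leq \lambda$ implies that the final set $Q_\infty$ has at most $q$ members.

Let $Q_\tau$ be the set at time $\tau$. Call $j$ \emph{eligible} at time $\tau$ if she has not yet arrived and $d(x_j,Q_\tau) > 2\lambda\tau$. Let $\Lambda_\tau$ be the integral over $[0,\tau]$ of the number of eligible agents. The clocks are memoryless, so $|Q_\tau|$ increases by one at a rate equal to the number of eligible agents. The process
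\[ Y_\tau = 2^{-|Q_\tau|}\,\e^{\Lambda_\tau/2} \]
is therefore halved at this rate, and between jumps it grows at half this rate. So it is a nonnegative martingale with $Y_0 = 1$, and $\Exp(Y_\infty) \leq 1$ by Fatou's lemma.

Every agent satisfies $d(x_j,Q_\infty) \leq 2\lambda t_j$, whether or not she was added. Hence $j$ is eligible at all times $\tau < d(x_j,Q_\infty)/(2\lambda)$, and $\Lambda_\infty \geq \cost(\vec{x},Q_\infty)/(2\lambda)$. If $|Q_\infty| \leq q$, this is at least $W/(2\lambda) = 4r$, and then $Y_\infty \geq 2^{-q}\e^{2r}$. By Markov's inequality,
\[ \Prob(\sigma \leq \lambda) \leq 2^q\e^{-2r} \leq \e^{-1.3r}. \]
The right-hand side of \eqref{eq:split} is thus at most $\e^{-5r} + \e^{-1.3r} \leq \e^{-r}$.
\qed\end{proof}

\section{A Polynomial-Time Variant}
\label{app:lp}

Definition~\ref{def:sigma} applies to every metric space, but it involves a search over sets of $q+1$ agents. When $M$ is finite and given explicitly, it can be replaced by a linear program. As usual, we assume that continuous random variables can be sampled and compared at unit cost.

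Let $B_j(\lambda) = \{v \in M : d(v,x_j) \leq \lambda t_j\}$. Redefine $\sigma$ as the least $\lambda \geq 0$ for which there are nonnegative weights on $M$, of total at most $q$, that give weight at least $1$ to every ball $B_j(\lambda)$. Again, let $R$ be the value for unit clocks. The price $\sigma$ is one of the $n|M|$ numbers $d(v,x_j)/t_j$, and testing each of them is a linear program with coefficients in $\{0,1,q\}$.

\begin{proposition}
With this definition, Lemma~\ref{l:sigma} remains valid, and hence so do Theorems~\ref{thm:soft} and~\ref{thm:hard}.
\end{proposition}

\begin{proof}
An additional agent adds a constraint, so $\sigma^y \geq \sigma^0$ and $R^y \geq R^0$. If $a$ dominates $i$ at price $\lambda$, then $B_a(\lambda) \subseteq B_i(\lambda)$, and the constraint of $i$ is redundant. So if $\sigma^y>\sigma^0$, agent $i$ survives at every price in $[\sigma^0,\sigma^y)$, and $\lambda_i \geq \sigma^y > 0$. Equality would require $d(y,x_a)/(t_i-t_a)$ to equal a positive number of the form $d(v,x_j)/t_j$, which has probability $0$. This proves (a).

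In (b), the $q+1$ balls are disjoint, so the program is infeasible at price $\lambda$. In (c), unit weights on $X$ are feasible. For (d), the ball of radius $\lambda+\delta$ around $z$ contains the ball of radius $\lambda$ around $y$. Finally, with unit clocks, an agent at an occupied location repeats an existing constraint.
\qed\end{proof}

\end{document}
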